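\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Three lines and positive semigroups on non commutative $L_p$]{The three lines lemma and the growth of positive semigroups on non commutative $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

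\begin{document}

\begin{abstract}
Coine, Laforge and Ricard proved that positive Kreiss bounded operators and semigroups on non commutative $L_p$-spaces, $1<p<\infty$, grow at most like $t^{1-\delta}$. We give a short self-contained proof, with better constants. Their converse Schur test is replaced by one application of the three lines lemma to an explicit function.
\end{abstract}

\maketitle

\section{Introduction}

How fast can the powers of an operator, or a $C_0$-semigroup, grow when only a first order bound on the resolvent is known? For matrices, the Kreiss matrix theorem rules out any growth. In infinite dimension, the answer depends on the geometry of the space and on its order structure.

This note gives a short proof of the answer obtained by Coine, Laforge and Ricard \cite{CLR} for positive maps on the $L_p$-spaces of a semifinite von Neumann algebra.\\

\noindent\textbf{Background and notations.} We write $R(\lambda,A)=(\lambda I-A)^{-1}$. A bounded operator $T$ is called Kreiss bounded when its spectrum lies in the closed unit disc and
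$$K_T=\sup_{|\lambda|>1}\,(|\lambda|-1)\|R(\lambda,T)\|<\infty.$$
A $C_0$-semigroup $T=(T_t)_{t\geq0}$ with generator $A$ is called Kreiss bounded when the spectrum of $A$ lies in the closed left half-plane and
$$K_T=\sup_{\Re\lambda>0}\,(\Re\lambda)\|R(\lambda,A)\|<\infty.$$

On an arbitrary Banach space, the first condition gives $\|T^n\|=\O(n)$ \cite{LN}, while the second allows exponential growth \cite{EZ}. For positive semigroups on commutative $L_p$, Arnold and Coine \cite{AC} improved the linear bound by a logarithmic factor. Arnold \cite{Arn} then gained a power, in discrete and in continuous time, by combining a doubling argument with the convolution theorem of Weis \cite{Weis}.

The main result of \cite{CLR} (Theorems 3.4 and 3.9 there) is that a power is also gained for positive Kreiss bounded operators and semigroups on non commutative $L_p$, $1<p<\infty$. We prove it in the form
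$$\|T^n\|\leq 2C_T\,n^{1-\delta_T}\qquad\text{and}\qquad \|T_t\|\leq 2M_T^2C_T\,t^{1-\delta_T}\qquad(n,t\geq1),$$
where $C_T\leq eK_T$ is the supremum of the norms of the Ces\`aro means, $M_T=\sup_{0\leq s\leq2}\|T_s\|$ and
\begin{equation}\label{delta}
\delta_T=\frac1p\log_2\Big(1+\frac1{(2C_T)^p}\Big).
\end{equation}
In discrete time, \cite{CLR} has the constant $2C_T+\frac12$ and the exponent $\mu_T=\frac1p\log_4(1+(4C_T)^{-p})$, which is less than $\delta_T/2$. No exponent works for all $T$, by the examples of \cite[Section 4]{CLR}. We do not revisit these examples, nor the results of that paper on Hilbert spaces and on completely bounded norms.\\

The continuous estimate contains the equality of the spectral bound $s(A)=\sup\{\Re\lambda:\lambda\in\sigma(A)\}$ and the growth bound $\omega(T)=\lim_{t\to\infty}t^{-1}\log\|T_t\|$ for positive semigroups. This equality is due to Weis in the commutative case (see \cite{Weis}, and \cite{Vogt} for an elementary proof) and to \cite{CLR} in general.\\

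The difficulty lies in the non commutative form of Weis's convolution theorem. In \cite{CLR} it is needed for the whole continuous estimate, and the case of a single map gives the constant in the discrete one. It is derived there from a converse to the Schur test. The map is perturbed by an infinite series so that its norm on the positive cone is attained, which uses uniform convexity. The maximizer provides two densities, these define maps on $L_\infty$ and $L_1$, and the maps are interpolated after a spectral truncation.

Our observation is that no maximizer is needed, because the densities can be read off the two functions on which the convolution is tested. For a positive function $f$, the density is just $(\int f^p)^{1/p}$. The Cauchy--Schwarz inequality and the three lines lemma then suffice, and they give the constant $1$ for both $\bZ$ and $\bR$.

The ingredients have precedents. The majorant $(\int f^p)^{1/p}$ is the one used by Vogt \cite{Vogt} in the commutative case. The analytic family comes from Lieb's proof of his concavity theorem \cite{Lieb} (see also \cite{Rus}), and a family of the same shape, built on the maximizer, occurs in \cite{CLR}. One may view the argument as an explicit interpolation between the spaces $L_p(\ell_1)$ and $L_p(\ell_\infty)$ of \cite{Pis,JX}, though none of that theory is used. The passage from convolutions to growth is a streamlined version of Arnold's doubling argument \cite{Arn}.

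\bigskip

\noindent\textbf{Organization of the paper.} Section 2 proves the convolution inequality. Section 3 runs the doubling argument once for both kinds of time, and then reads off the discrete estimate, the continuous estimate and the equality $s(A)=\omega(T)$.

\section{The convolution inequality}

Throughout, $\M\neq\{0\}$ is a von Neumann algebra with a normal faithful semifinite trace $\tau$, $1<p<\infty$, $q=p/(p-1)$ and $L_p=L_p(\M,\tau)$. We need only basic facts about these spaces, see \cite{DPS}. The pairing $\langle x,y\rangle=\tau(xy)$ identifies $L_q$ with the dual of $L_p$, and it is nonnegative on pairs of positive elements. The corners $P\M P$, where $P$ is a projection with $\tau(P)<\infty$, form a directed family of finite von Neumann algebras whose union is dense in $L_p$ and in $L_q$.

For bounded maps on $L_p$, the notation $T\leq S$ means that $S-T$ preserves the positive cone. We put $\|S\|_+=\sup\{\|Sx\|_p: x\geq0,\ \|x\|_p\leq1\}$.

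\begin{lemma}\label{cs}
Let $B$ be a bounded bilinear form on a von Neumann algebra $\N$ which is nonnegative on pairs of positive elements. If $X,w,c,d\in\N$, with $X$ positive and $w$ unitary, then
$$|B(X^{1/2}wX^{1/2},cd)|\leq B\Big(X,\frac{cc^*+d^*d}2\Big).$$
The same holds with the two variables of $B$ exchanged.
\end{lemma}

\begin{proof}
By the spectral theorem and continuity, we may take $w=\sum_j\zeta_jQ_j$, a finite sum with $|\zeta_j|=1$ and projections $Q_j$ adding up to $1$. Each $\varphi_j=B(X^{1/2}Q_jX^{1/2},\cdot\,)$ is a positive functional, so the Cauchy--Schwarz inequality gives $|\varphi_j(cd)|\leq\frac12\varphi_j(cc^*+d^*d)$. Now sum over $j$.
\end{proof}

Let $G$ be $\bZ$ with the counting measure or $\bR$ with the Lebesgue measure. Intervals are always taken in $G$, and integrals of operators are strong integrals. Let $(k(s))_{s\in G}$ be a family of positive maps on $L_p$ which is uniformly bounded and strongly continuous on some bounded interval, and zero outside it. By Minkowski's inequality,
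$$(k*f)(u)=\int_G k(u-s)f(s)\,ds$$
defines a bounded operator on $L_p(G;L_p)$. For $G=\bR$, the next statement is Corollary 2.8 of \cite{CLR}, combined with Corollary 2.6 there.

\begin{thm}\label{conv}
Let $S$ be a bounded map on $L_p$ with $\int_Gk(s)\,ds\leq S$. Then, for all $f\in L_p(G;L_p)$,
$$\|k*f\|_{L_p(G;L_p)}\leq\|S\|_+\,\|f\|_{L_p(G;L_p)}.$$
\end{thm}

\begin{proof}
For $g\in L_q(G;L_q)$, put
$$\Lambda(f,g)=\int_G\int_G\langle k(u-s)f(s),g(u)\rangle\,ds\,du.$$
By duality, it suffices to prove $\Re\Lambda(f,g)\leq\|S\|_+\|f\|\,\|g\|$ for a dense set of pairs $(f,g)$. So let $f$ and $g$ be step functions which vanish outside a bounded interval $I$ of positive measure and take their values in one corner $\N=P\M P$, $\tau(P)<\infty$. Since $\N$ is finite, each $a\in\N$ can be written $v|a|$ with $v$ unitary in $\N$. Replacing $a$ by $v(|a|+\varepsilon P)$, we may assume that the values of $f$ and $g$ on $I$ are invertible in $\N$. From now on, functions are considered on $I$ and powers are taken in $\N$.

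Write $f=v|f|$ pointwise, with $v$ unitary, and define
$$X=\Big(\int_I\frac{|f|^p+|f^*|^p}2\Big)^{1/p},\qquad D_z=X^{(1-pz)/2},\qquad f_z=D_z\,v|f|^{pz}\,D_z\qquad(z\in\bC).$$
The element $X$ is positive and invertible, $\|X\|_p=\|f\|$, $D_z^*=D_{\bar z}$ and $f_{1/p}=f$.

If $\Re z=0$, then
\begin{equation}\label{left}
f_z=X^{1/2}wX^{1/2},\qquad\text{where } w=X^{-pz/2}\,v|f|^{pz}\,X^{-pz/2}\text{ is unitary}.
\end{equation}
If $\Re z=1$, put $c=D_zv|f|^{pz/2}$ and $d=|f|^{pz/2}D_z$. Since $v|f|^pv^*=|f^*|^p$, we have
\begin{equation}\label{right}
f_z=cd,\qquad h_z:=\frac{cc^*+d^*d}2=\frac{D_z|f^*|^pD_{\bar z}+D_{\bar z}|f|^pD_z}2\geq0,
\end{equation}
and the definition of $X$ gives
\begin{equation}\label{sum}
\int_I(h_z+h_{\bar z})=D_zX^pD_{\bar z}+D_{\bar z}X^pD_z=2X.
\end{equation}
Starting from $g$ and $q$ instead of $f$ and $p$, we obtain in the same way $Y$, $g_z$ and $\ell_z$ in place of $X$, $f_z$ and $h_z$.

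Let $F(z)=\Lambda(f_z,g_{1-z})$. As $f$ and $g$ take finitely many values, $F$ is entire and bounded on the strip $0\leq\Re z\leq1$. Moreover $F(1/p)=\Lambda(f,g)$. On either boundary line, one of $f_z$, $g_{1-z}$ has the form \eqref{left} and the other has the form \eqref{right}. Lemma \ref{cs}, applied to the forms $B(x,y)=\langle k(u-s)x,y\rangle$, therefore gives
\begin{align*}
|F(z)|&\leq\int_I\int_I\langle k(u-s)h_z(s),Y\rangle\,du\,ds\leq\int_I\langle Sh_z(s),Y\rangle\,ds&&\text{if }\Re z=1,\\
|F(z)|&\leq\int_I\int_I\langle k(u-s)X,\ell_{1-z}(u)\rangle\,ds\,du\leq\int_I\langle SX,\ell_{1-z}(u)\rangle\,du&&\text{if }\Re z=0.
\end{align*}
By \eqref{sum} and its analogue for $g$, we get $|F(z)|+|F(\bar z)|\leq2\langle SX,Y\rangle$ on both lines. The three lines lemma, applied to the entire function $F(z)+\overline{F(\bar z)}$ at $z=1/p$, yields
$$\Re\Lambda(f,g)\leq\langle SX,Y\rangle\leq\|S\|_+\|X\|_p\|Y\|_q=\|S\|_+\|f\|\,\|g\|.\qedhere$$
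\end{proof}

Taking $G=\bZ$ and $k=1_{\{0\}}T$, we recover the following fact from \cite[Corollaries 2.6 and 2.7]{CLR}.

\begin{cor}\label{mono}
If $0\leq T\leq S$ are bounded maps on $L_p$, then $\|T\|\leq\|S\|_+$. In particular, $\|T\|=\|T\|_+$ and $\|T\|\leq\|S\|$.
\end{cor}

\begin{rk}
When $k=1_{\{0\}}T$ and $f,g$ are positive, the inequality $\Re\Lambda(f,g)\leq\langle TX,Y\rangle$ expresses the joint concavity of $(a,b)\mapsto\langle T(a^{1/p}),b^{1/q}\rangle$. For matrices, this is Lieb's theorem \cite{Lieb} if $T$ is completely positive. Hiai \cite{Hiai} treated positive maps on matrices by a different method.
\end{rk}

\section{Growth of positive Kreiss bounded semigroups}

Both estimates will follow from the next proposition. For $G=\bZ$, the semigroup consists of the powers of one operator.

\begin{prop}\label{doubling}
Let $(T_s)_{s\in G,\,s\geq0}$ be a strongly continuous semigroup of positive maps on $L_p$. Let $C\geq1$ satisfy $\|\int_{[0,r)}T_s\,ds\|\leq Cr$ for all integers $r\geq1$, and put $\delta=\frac1p\log_2(1+(2C)^{-p})\in(0,1)$. Then, for $x\in L_p$ and all integers $n\geq1$,
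$$\int_{[n,n+1)}\|T_sx\|_p^p\,ds\leq\big(2Cn^{1-\delta}\big)^p\int_{[0,1)}\|T_sx\|_p^p\,ds.$$
\end{prop}

\begin{proof}
Put $\psi(s)=\|T_sx\|_p^p$. Given integers $0\leq a<b<c$, let $f(s)=1_{[a,b)}(s)T_sx$ and $k(s)=1_{[0,c-a)}(s)T_s$. For $u\in[b,c)$, the semigroup law gives $(k*f)(u)=(b-a)T_ux$. Hence, by Theorem \ref{conv},
\begin{equation}\label{orbit}
\int_{[b,c)}\psi\leq\Big(C\,\frac{c-a}{b-a}\Big)^p\int_{[a,b)}\psi.
\end{equation}

Let $N=n+1$ and $H(r)=\int_{[N-r,N)}\psi$. If $2r\leq N$, then \eqref{orbit} with $(a,b,c)=(N-2r,N-r,N)$ reads $H(r)\leq(2C)^p\big(H(2r)-H(r)\big)$, that is,
$$H(2r)\geq2^{p\delta}H(r).$$
Choose $m$ with $2^m\leq n<2^{m+1}$, so that $2^m\geq N/2$. We iterate $m$ times and then use \eqref{orbit} with $(a,b,c)=(0,1,N)$:
$$(N/2)^{p\delta}H(1)\leq H(2^m)\leq H(n)\leq(CN)^p\int_{[0,1)}\psi.$$
This proves the claim, since $CN(N/2)^{-\delta}=2C(N/2)^{1-\delta}\leq2Cn^{1-\delta}$.
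\end{proof}

\subsection{Discrete case}

\begin{defi}
The Ces\`aro constant of a bounded operator $T$ is $C_T=\sup_{r\geq1}\frac1r\|\sum_{j=0}^{r-1}T^j\|$.
\end{defi}

The term $r=1$ shows that $C_T\geq1$.

\begin{thm}\label{disc}
Let $T$ be a positive Kreiss bounded operator on $L_p(\M,\tau)$, $1<p<\infty$. Then $C_T\leq eK_T$ and, with $\delta_T$ given by \eqref{delta},
$$\|T^n\|\leq2C_T\,n^{1-\delta_T}\qquad(n\geq1).$$
\end{thm}

\begin{proof}
The first assertion is the usual comparison of Ces\`aro and Abel means. For $\lambda=1+1/r$ we have $\lambda^r\leq e$, so
$$0\leq\sum_{j=0}^{r-1}T^j\leq e\sum_{j=0}^\infty\lambda^{-j-1}T^j=eR(\lambda,T).$$
As $\|R(\lambda,T)\|\leq K_Tr$, Corollary \ref{mono} gives $C_T\leq eK_T$. The second assertion is Proposition \ref{doubling} for $G=\bZ$.
\end{proof}

\subsection{Continuous case}

\begin{defi}
The Ces\`aro constant of a $C_0$-semigroup $T$ is $C_T=\sup_{r>0}\frac1r\|\int_0^rT_s\,ds\|$. We also put $M_T=\sup_{0\leq s\leq2}\|T_s\|$.
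\end{defi}

Letting $r\to0$ shows that $C_T\geq1$. The next lemma is standard (see \cite[Section 5.3]{ABHN}), and we include its proof.

\begin{lemma}\label{abel}
Let $A$ generate a positive $C_0$-semigroup $T$ on $L_p$. For real $\lambda>s(A)$ and $r>0$,
$$0\leq\int_0^re^{-\lambda s}T_s\,ds\leq R(\lambda,A).$$
\end{lemma}

\begin{proof}
The set of $\lambda\in(s(A),\infty)$ with $R(\lambda,A)\geq0$ is relatively closed, and it contains all large $\lambda$ by the Laplace formula. The series $R(\mu,A)=\sum_{j\geq0}(\lambda-\mu)^jR(\lambda,A)^{j+1}$ shows that it contains a left neighborhood of each of its points. So it is all of $(s(A),\infty)$. It remains to note that the integral equals $R(\lambda,A)-e^{-\lambda r}T_rR(\lambda,A)$.
\end{proof}

\begin{thm}\label{cont}
Let $T$ be a positive Kreiss bounded $C_0$-semigroup on $L_p(\M,\tau)$, $1<p<\infty$. Then $C_T\leq eK_T$ and, with $\delta_T$ given by \eqref{delta},
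$$\|T_t\|\leq2M_T^2C_T\,t^{1-\delta_T}\qquad(t\geq1).$$
The last estimate holds for every positive $C_0$-semigroup with $C_T<\infty$.
\end{thm}

\begin{proof}
Lemma \ref{abel} with $\lambda=1/r$ gives $0\leq\int_0^rT_s\,ds\leq eR(1/r,A)$, so $C_T\leq eK_T$ by Corollary \ref{mono}.

Now assume only $C_T<\infty$. The estimate is clear for $1\leq t\leq2$. For $t>2$, let $n=\lfloor t\rfloor-1$. Then $\|T_tx\|_p\leq M_T\|T_sx\|_p$ for all $s\in[n,n+1)$, and Proposition \ref{doubling} for $G=\bR$ gives
$$\|T_tx\|_p^p\leq M_T^p\int_n^{n+1}\|T_sx\|_p^p\,ds\leq\big(2M_T^2C_T\,n^{1-\delta_T}\big)^p\|x\|_p^p.\qedhere$$
\end{proof}

\begin{rk}
As in \cite{Arn}, one can apply Theorems \ref{disc} and \ref{cont} to the adjoints and so replace $p$ by $\min(p,q)$ in \eqref{delta}.
\end{rk}

\subsection{Spectral bounds}

We finish with the case $p>1$ of \cite[Theorem 3.11]{CLR}.

\begin{cor}
If $A$ generates a positive $C_0$-semigroup $T$ on $L_p(\M,\tau)$, $1<p<\infty$, then $s(A)=\omega(T)$.
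\end{cor}

\begin{proof}
Let $\lambda>s(A)$. By Lemma \ref{abel} and Corollary \ref{mono}, the semigroup $(e^{-\lambda t}T_t)_{t\geq0}$ has a finite Ces\`aro constant. By Theorem \ref{cont} it grows at most linearly, so $\omega(T)\leq\lambda$. The inequality $s(A)\leq\omega(T)$ holds for every $C_0$-semigroup.
\end{proof}

\section*{Artificial Intelligence Statement}

\noindent This note, including its proofs, was written by Claude, an AI system.

\end{document}
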